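\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{The number of facets of Gomory's master corner polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 90C10, 52B05; Secondary 11B30}
\keywords{corner polyhedra, subadditive functions, slice rank}

\begin{abstract}
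We count the facets of the master corner polyhedra of the groups $(\Z/m)^r$. If $n=m^r$, the number of nontrivial facets lies between $2^{n-o(n)}$ and $6^{n/2}$, for every nonzero right hand side. We prove that the lower bound gives the exact exponential growth rate whenever $r\to\infty$. In particular, the binary and ternary master polyhedra have $2^{n+o(n)}$ facets. For cyclic groups we deduce that the facets with at most three slopes form an exponentially small proportion of all facets.
\end{abstract}

\maketitle

\section{Introduction}

Gomory's corner polyhedra are a basic source of cutting planes in integer programming. Given a finite abelian group $G$ of order $n$ and a nonzero element $f\in G$, the \emph{master corner polyhedron} is
\[
P(G,f)=\operatorname{conv}\Big\{t\in\Z_{\ge0}^{G\smallsetminus\{0\}} \;:\; \sum_g t_g\, g=f\Big\}.
\]
Its facets give valid inequalities for every integer program with a relaxation to an equation in $G$ with right hand side $f$ \cite{Gomory}, \cite{RD}. Reducing $r$ rows of a simplex tableau with common denominator $m$ modulo the integers leads to the group $G=(\Z/m)^r$. The case $r=1$ gives the cyclic master polyhedra, and the case $m=2$ gives the binary ones \cite{GaJ}.

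This paper concerns the number $N(G,f)$ of facets of $P(G,f)$ other than those defined by $t_g\ge0$. These facets have been tabulated for small groups since Gomory's first paper on the subject (see \cite{Gomory}, \cite{AEGJ}, \cite{KZ}), and their number is usually described as exponential (see \cite{GJE}, \cite{RD}). To our knowledge, the rate of growth has not been determined for any infinite family of groups. Our first result confines it to a short interval.

\begin{letteredtheorem}\label{thmA}
For every $\varepsilon>0$ there is an $n_0$ such that, if $G=(\Z/m)^r$ has order $n\ge n_0$ and $f\neq0$, then
\[
2^{(1-\varepsilon)n}\le N(G,f)\le 6^{n/2}.
\]
\end{letteredtheorem}

The upper bound is a routine volume estimate and holds for all finite abelian groups (Proposition \ref{six}). The content of the theorem is the lower bound. Our second result shows that this bound is sharp as soon as the number of rows grows.

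\begin{letteredtheorem}\label{thmB}
There is an absolute constant $C$ such that, for all $m\ge2$, $r\ge1$ and all nonzero $f\in G=(\Z/m)^r$,
\[
\log_2 N(G,f)\le \big(1+Cre^{-r/45}\big)\,n .
\]
Consequently $N(G,f)^{1/n}\to2$ as $r\to\infty$, uniformly in $m$ and $f$.
\end{letteredtheorem}

Thus the growth rate is determined for the binary master polyhedra, and more generally for every fixed $m$. When $r$ is fixed and $m\to\infty$, and in particular for cyclic groups, we do not determine it: Theorem \ref{thmA} only places it between $2$ and $\sqrt6=2.449\ldots$ (cf.\ Remark \ref{cyclicremark}).

By a theorem of Gomory, $N(G,f)$ is the number of vertices of a polytope $\Pi(G,f)$ of subadditive functions on $G$. To prove Theorem \ref{thmA}, we construct $2^{(1-\varepsilon)n}$ pairwise disjoint faces of this polytope. We cover almost half of $G$ by translates of a set $T$ of bounded size. On each translate we impose one of about $4^{|T|}$ systems of tight subadditivity relations (Definition \ref{pattern}). These systems can be told apart provided that the values of the function on $T-T$ are under control. In Proposition \ref{pin} we show that a bounded number of further relations gives this control.

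To prove Theorem \ref{thmB}, we show that each vertex is cut out by relations almost all of which involve a fixed small subset of $G$ (Proposition \ref{smallset}). Such a relation has in effect two variables instead of three, and this improves the volume estimate from $6^{n/2}$ to about $4^{n/2}$. The input is the bound of Blasiak, Church, Cohn, Grochow, Naslund, Sawin and Umans on tricolored sum-free sets \cite{BCC}, which comes from the polynomial method of Croot--Lev--Pach \cite{CLP} and Ellenberg--Gijswijt \cite{EG}.

Earlier work on the cyclic case has concentrated on explicit families of facets, the best known being those given by the two slope and three slope theorems of Gomory and Johnson \cite{GJ72}, \cite{GJ03}, \cite{AEGJ}. Extreme functions with many slopes were found later, by computer in \cite{KZ} and by a general construction in \cite{BCDP}. It follows from Theorem \ref{thmA} that facets with at most three slopes are exponentially rare (Corollary \ref{slopes}).

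Two of our constructions have relatives in the literature. Proposition \ref{pin} is in the spirit of the approximation theorem of Basu, Hildebrand and Molinaro \cite{BHM}, and its proof uses a discrete form of the interval lemma of \cite{GJ03}. The number $4^{|T|}$ is suggested by the theorem of Gordon and Petrov that the polytope of Lipschitz functions on a generic metric space with $\ell$ points has $\binom{2\ell-2}{\ell-1}$ vertices \cite{GP}. Our distances are translation invariant, and hence not generic. We therefore produce the functions directly, by a variant of the greedy rule for transportation problems.

\textit{Outline of the paper:} Section \ref{background} recalls the subadditive description of the facets. Section \ref{volume} contains the volume estimate. In Section \ref{tools} we show how to prescribe finitely many values of the functions in a face. In Section \ref{blocks} we define and count the patterns on a single block, and in Section \ref{lower} we assemble them and prove Theorem \ref{thmA}. Section \ref{upper} proves the upper bound in Theorem \ref{thmB}, using only Sections \ref{background} and \ref{volume}.

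\section{Background: subadditive functions, valid families, and faces}\label{background}

The material in this section is standard; see \cite{Gomory}, \cite{GJ72}, \cite{RD}. Throughout, $G$ is a finite abelian group of order $n$ and $f\ne0$.

\subsection{The polytope $\Pi(G,f)$}
Let $\Pi=\Pi(G,f)$ be the set of functions $\pi:G\to\R$ such that, for all $a,b\in G$,
\[
\pi(0)=0,\qquad \pi(a)+\pi(f-a)=1,\qquad \pi(a)+\pi(b)\ge\pi(a+b).
\]
Since $0=\pi(na)\le n\pi(a)$, every such function satisfies $0\le\pi\le1$.

\begin{theorem}[{\cite[Theorem 18]{Gomory}}]\label{gomory}
The facets of $P(G,f)$ not defined by an inequality $t_g\ge0$ are exactly those defined by $\sum_g\pi(g)t_g\ge1$, where $\pi$ is a vertex of $\Pi$.
\end{theorem}

Given the first two conditions, subadditivity is equivalent to
\begin{equation}\label{triple}
\pi(a)+\pi(b)+\pi(c)\ge1\qquad\text{whenever }a+b+c=f.
\end{equation}
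We call $(a,b,c)$ a \emph{tight triple} of $\pi$ if $a+b+c=f$ and equality holds in \eqref{triple}.

\begin{example}
Let $G=\Z/5$ and $f=4$. Then $\pi(2)=\frac12$ and $\pi(3)=1-\pi(1)$, and \eqref{triple} reduces to $\frac14\le\pi(1)\le\frac23$. The two vertices have the tight triples $(1,1,2)$ and $(3,3,3)$ respectively.
\end{example}

\subsection{Valid families}
A \emph{weighted family} $\cW$ is a finite list of elements of $G$, its \emph{members}, each with a positive real weight. The same element may be listed more than once. A \emph{relation} is a finite multiset of members with sum $f$, and its weight is the sum of the weights of its terms. We say that $\cW$ is \emph{valid} if every relation has weight at least $1$. We put
\[
F(\cW)=\Big\{\pi\in\Pi\;:\;\sum_i\pi(g_i)=1\text{ for every relation $\{g_i\}$ of weight exactly }1\Big\}.
\]

\begin{lemma}\label{face}
If $\cW$ is valid, then $F(\cW)$ is a nonempty face of $\Pi$.
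\end{lemma}

\begin{proof}
If $\sum g_i=f$, then $\sum\pi(g_i)\ge\pi(f)=1$ for all $\pi\in\Pi$. Hence $F(\cW)$ is a face. For $g\ne0$, let $\bar w(g)$ be the minimum of $1$ and the weights of the members equal to $g$. Then $\sum\bar w(g)t_g\ge1$ on $P(G,f)$. By Theorem \ref{gomory} and linear programming duality, $\bar w\ge\sum\lambda_i\pi_i$ for some vertices $\pi_i$ of $\Pi$ and some $\lambda_i\ge0$ with $\sum\lambda_i\ge1$. So $\bar w\ge\pi$ on $G\smallsetminus\{0\}$ for some $\pi\in\Pi$, and this $\pi$ lies in $F(\cW)$.
\end{proof}

\section{An upper bound for arbitrary groups}\label{volume}

Choose representatives $x_1,\dots,x_d$ of the two element orbits of the involution $x\mapsto f-x$, omitting $\{0,f\}$. Thus $d\le n/2$. The values $\pi(x_i)$ determine $\pi$, and they identify $\Pi$ with the polytope in $\R^d$ defined by \eqref{triple}.

Let $\nu(x_i)$ be the $i$th standard basis vector of $\R^d$. Put $\nu(f-x_i)=-\nu(x_i)$, and put $\nu(x)=0$ for all other $x\in G$. The inequality \eqref{triple} has the inner normal vector $\nu(a)+\nu(b)+\nu(c)$, which we call the \emph{normal} of the triple. At a vertex, the normals of the tight triples span $\R^d$ and generate the normal cone. The normal cones of distinct vertices have disjoint interiors.

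The next argument is of a known type. Volumes of normal cones are used in this way in \cite{BDEHN} and \cite{GSMZ}, and Graham, Yao and Yao obtained a singly exponential bound of the same kind for the triangle inequalities \cite{GYY}.

\begin{proposition}\label{six}
For every finite abelian group $G$ and every $f\ne0$, we have $N(G,f)\le6^d\le6^{n/2}$.
\end{proposition}

\begin{proof}
At each vertex choose $d$ independent normals of tight triples. They are integer vectors, so together with the origin they span a simplex of volume at least $1/d!$. These simplices have disjoint interiors. They lie in the $\ell^1$-ball of radius $3$, whose volume is $6^d/d!$.
\end{proof}

\section{Tools for prescribing values on a face}\label{tools}

From now on $G=(\Z/m)^r$. The result of this section is the following.

\begin{proposition}\label{pin}
Fix positive integers $k,M$ and a real number $\eta>0$. There are constants $n_1,C_1$, depending only on $k,M,\eta$, with the following property.

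Suppose $n\ge n_1$. Let $S\subset G\smallsetminus\{0\}$ have at most $k$ elements, and suppose that $f$ is not a sum of at most four elements of $S$, repetitions allowed. Give each $s\in S$ a weight $w(s)\in(\frac15,\frac29)\cap\frac1{36M}\Z$. Then $S$ can be enlarged to a valid family $\cR$ with at most $C_1$ members, in which all new members have weight at least $\frac29$, and such that
\[
|\pi(s)-w(s)|\le\eta\qquad\text{for all $\pi\in F(\cR)$ and all $s\in S$}.
\]
\end{proposition}

\subsection{The construction}
We first construct the family in a group $\Gamma=G\oplus(\Z/m)^X$, where $X$ is a finite set of indeterminates. Afterwards we specialize the indeterminates to elements of $G$. Call the numbers in $[\frac29,\frac13]\cap\frac1{36M}\Z$ \emph{levels}, and let $L$ be a large integer. Besides $S$, the family has three kinds of members.

\begin{enumerate}
\item \emph{Reference members.} For each level $\lambda$, take an indeterminate $e_\lambda$, with weight $\lambda$.

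\item \emph{Packets.} A packet with sum $g\in G$ and levels $\lambda_1,\dots,\lambda_t$ consists of new indeterminates $x_1,\dots,x_{t-1}$ and the element $x_t=g-x_1-\dots-x_{t-1}$, where $x_i$ has weight $\lambda_i$. For each multiset of levels adding up to $1$, take one packet with these levels and with sum $f$. Here $t$ is $3$ or $4$. For each $s\in S$, choose three levels adding up to $1-w(s)$, and take one packet with these levels and with sum $f-s$.

\item \emph{Ladders.} For each member $x$ of each packet, say of weight $\lambda$, put $e=e_\lambda$ and $h=x-e$. Take a new indeterminate $v$ and the members
\[
v_i=v-ih\quad(0\le i\le L),\qquad z_i=f-e-v+ih\quad(0\le i<L),
\]
all of weight $(1-\lambda)/2\ge\frac13$.
\end{enumerate}

\begin{lemma}\label{formal}
In $\Gamma$, no multiset of members of total weight less than $1$ has sum $f$.
\end{lemma}

\begin{proof}
Suppose there is such a multiset. All weights exceed $\frac15$, so it has at most four terms. Since $m\Gamma=0$, we may assume that every member occurs fewer than $m$ times.

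\textit{Case 1: no ladder member occurs.} Comparing coefficients of the indeterminates, we see that no reference member occurs, and that the members of any one packet all occur equally often. As packets have at least three members, at most one packet occurs, and it occurs once. If none occurs, we contradict the hypothesis on $S$. A packet with sum $f$ already has weight $1$. If the packet with sum $f-s$ occurs, there is room for only one more term, which must be $s$. The total weight is then $1$.

\textit{Case 2: a ladder member occurs.} At most two terms are ladder members, since each has weight at least $\frac13$. The coefficient of the indeterminate $v$ must vanish, so there are exactly two, and they belong to the same ladder. Let $x,e,h,\lambda$ be the data of that ladder. The remaining terms have total weight less than $\lambda\le\frac13$. Hence their sum $y$ is either $0$ or a single member of weight less than $\lambda$, and this member is not in a ladder. Note that $e$ is the only member outside the ladders which involves the indeterminate $e$, and that the members outside the ladders are distinct nonzero elements of $\Gamma$.

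If the two ladder members are $v_i$ and $z_j$, then $y=e+(i-j)h$. When $i-j\equiv1\pmod m$ this is $x$. Otherwise it involves $e$, and so it must be $e$. Both $x$ and $e$ have weight $\lambda$, a contradiction.

If the two ladder members are both of the form $v_i$, or both of the form $z_i$, then $m=2$ and their sum is $0$ or $h$. So $y=f$ or $y=f-h$. The first is impossible because $f\notin S\cup\{0\}$. The second involves $e$, and so forces $y=e$, which has weight $\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{pin}}
We first check that, for fixed $k,M,L$ and large $n$, some specialization of the family is valid. Choose the values of the indeterminates independently and uniformly in $G$. There are boundedly many multisets of weight less than $1$. The sum of each is an affine form in the indeterminates, with integer coefficients of absolute value at most $C_2=4(L+1)$.

If all these coefficients are divisible by $m$, the sum is different from $f$ by Lemma \ref{formal}. If some coefficient $c$ is not divisible by $m$, the sum equals $f$ with probability at most $1/|cG|$, and
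\[
|cG|=\big(m/\gcd(c,m)\big)^r\ge\max(2,m/C_2)^r\ge n^{1/\log_2(2C_2)}.
\]
So a valid specialization $\cR$ exists once $n$ is large.

Now let $\pi\in F(\cR)$. In each ladder, the relations
\[
e+v_i+z_i=f,\qquad x+v_{i+1}+z_i=f\qquad(0\le i<L)
\]
have weight $1$. Therefore $\pi(v_i)-\pi(v_{i+1})=\pi(x)-\pi(e)$. Summing over $i$ and using $0\le\pi\le1$, we obtain
\begin{equation}\label{ladder}
|\pi(x)-\pi(e)|\le1/L.
\end{equation}
The packets with sum $f$ now show that the numbers $p_\lambda=\pi(e_\lambda)$ satisfy, up to errors of at most $4/L$, the linear system
\begin{equation}\label{system}
p_{\lambda_1}+\dots+p_{\lambda_t}=1\qquad\text{whenever }\lambda_1+\dots+\lambda_t=1.
\end{equation}

This system has the unique solution $p_\lambda=\lambda$. Indeed, write the levels as $\lambda=\frac14+\frac j{36M}$ with $-M\le j\le3M$. For an exact solution put $q_j=p_\lambda-\frac14$. Then $q_{j_1}+\dots+q_{j_4}=0$ whenever $j_1+\dots+j_4=0$. The quadruples $(0,0,0,0)$, $(j,-j,0,0)$ and $(j+1,-j,-1,0)$ give $q_j=jq_1$ for $|j|\le M$. Every larger index is minus a sum of three indices in $[-M,0]$, so $q_j=jq_1$ for all $j$. Finally, $\frac13+\frac13+\frac13=1$ gives $q_{3M}=\frac1{12}$.

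It follows that $|\pi(e_\lambda)-\lambda|\le C_3/L$, with $C_3$ depending only on $M$. For $s\in S$, the packet with sum $f-s$ forms together with $s$ a relation of weight $1$. Using \eqref{ladder} again, we get $|\pi(s)-w(s)|\le3(C_3+1)/L$. It remains to take $L\ge3(C_3+1)/\eta$. \qed

\section{The patterns on a block}\label{blocks}

Fix an integer $K\ge21$. A \emph{block} is a finite set $T$ in an abelian group, together with elements $s_1,\dots,s_K\in T-T$, of one of the following two types:
\begin{enumerate}
\item[(I)] $T=\{0,1,\dots,\ell-1\}\subset\Z$ with $\ell>3^K$, and $s_j=3^j$;
\item[(II)] $T=(\Z/m)^\ell$ with $\ell\ge K$, and $s_j$ is the $j$th basis vector.
\end{enumerate}
Put $b_j=3^{-j}/100$. For nonzero $s\in T-T$ we define
\begin{equation}\label{linkweight}
w(s)=\begin{cases}0.22-b_j&\text{if }s=s_j,\\ 0.22&\text{if }s\notin\{s_1,\dots,s_K\}.\end{cases}
\end{equation}
These weights lie in $(\frac15,\frac29)$.

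\subsection{Patterns and their functions}

\begin{definition}\label{pattern}
Label each point of $T$ either \emph{low} or \emph{high}, and carry out rounds $j=1,\dots,K$ as follows. In round $j$, consider all pairs $(x,x+s_j)$ of points not yet deleted such that $x$ is low and $x+s_j$ is high. These pairs are disjoint. From each of them delete one point, and call the other point its \emph{partner}.

The resulting \emph{pattern} records the label of each point and the round, if any, in which it is deleted. Points that are never deleted are \emph{survivors}. A pattern is \emph{good} if it has both a low survivor and a high survivor.
\end{definition}

Given a pattern, we define $\xi:T\to\R$ by downward induction on the round of deletion. If $x$ is a survivor, then $\xi(x)=0$. If $x$ is deleted in round $j$ and has partner $x'$, then $\xi(x)=b_j-\xi(x')$. The \emph{function of the pattern} is
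\[
\varphi(x)=\begin{cases}0.39+\xi(x)&\text{if $x$ is low},\\ 0.61-\xi(x)&\text{if $x$ is high}.\end{cases}
\]

\begin{example}
In a block of type (I), let $0$ and $1$ be the only low points. In round $1$ the pairs are $(0,3)$ and $(1,4)$; delete $3$ and $4$. In round $2$ the pairs are $(0,9)$ and $(1,10)$; delete $0$ and $10$. In each later round delete the high point $1+3^j$. This pattern is good, and it has $\xi(0)=\xi(10)=b_2$, $\xi(3)=b_1-b_2$ and $\xi(4)=b_1$.
\end{example}

\begin{lemma}\label{properties}
Let $\varphi$ be the function of a good pattern.
\begin{enumerate}
\item If $x$ is deleted in round $j$, then $\frac23b_j\le\xi(x)\le b_j$.
\item If $x$ is low and $x'$ is high, then $\varphi(x')-\varphi(x)\le w(x'-x)$.
\item The pairs for which equality holds in (2) form a connected graph on $T$.
\item If $\varphi'$ is the function of a different good pattern, then
\[
\max(\varphi-\varphi')-\min(\varphi-\varphi')\ge b_K.
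\]
\end{enumerate}
\end{lemma}

\begin{proof}
The partner $x'$ of a point deleted in round $j$ either survives or is deleted later. By downward induction $0\le\xi(x')\le b_j/3$, and (1) follows.

In (2), the left side is $0.22-\xi(x)-\xi(x')$, so only the case $x'-x=s_j$ needs attention. If both points are still present in round $j$, then equality holds. Otherwise one of them was deleted in a round $i<j$, and its value of $\xi$ is at least $\frac23b_i\ge2b_j$.

For (3), each deleted point is joined to its partner, and hence by a path to a survivor. If $x$ is a low survivor and $x'$ is a high survivor, then $x'-x$ is none of the $s_j$, so equality holds for $(x,x')$. Since the pattern is good, this connects all the survivors.

For (4), note that by (1) the function $\varphi$ determines the labels and the rounds of deletion. So $\varphi\ne\varphi'$. Both functions have minimum $0.39$, so $\varphi-\varphi'$ is not constant. Its values are integer multiples of $b_K$.
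\end{proof}

\subsection{The number of good patterns}

\begin{proposition}\label{count}
There is an $\ell_0$, depending only on $K$, such that every block with $|T|\ge\ell_0$ has at least $2^{(2-20/K)|T|-1}$ good patterns.
\end{proposition}

\begin{proof}
Choose the labels by independent fair coins. Attach a further fair coin to each point $x$ and each round $j$, and use it to decide the deletion from $(x,x+s_j)$ if this pair is considered in round $j$. A pattern with $D$ deleted points then has probability $2^{-|T|-D}$.

Let $U_j=\{\sum_{i\le j}c_is_i : c_i\in\{-1,0,1\}\}$. By induction on $j$, the state of $x$ after round $j$ depends only on the coins at points of $x+U_j$. For both types of block $s_j\notin U_{j-1}-U_{j-1}$. Hence the states of $x$ and $x+s_j$ after round $j-1$ are independent.

It follows by induction that, if $x+U_j\subset T$, then each of the events ``$x$ is low and present after round $j$'' and ``$x$ is high and present after round $j$'' has probability $\rho_j$, where
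\[
\rho_0=\tfrac12,\qquad\rho_j=\rho_{j-1}\big(1-\tfrac12\rho_{j-1}\big).
\]
Since $1/\rho_j\ge1/\rho_{j-1}+\frac12$, we have $0<\rho_K<2/K$.

At most $3^{K+1}$ points fail to satisfy $x+U_K\subset T$. So for large $|T|$ the expected number of survivors is at most $5|T|/K$. By Markov's inequality, with probability at least $\frac34$ there are at most $20|T|/K$ survivors.

Next, $|U_K-U_K|\le5^K$. We can therefore choose at least $(|T|-3^{K+1})/5^K$ points $x$ for which the sets $x+U_K$ are disjoint and contained in $T$. The final states of these points are independent. Hence, for large $|T|$, the pattern is good with probability at least $\frac34$.

Thus with probability at least $\frac12$ the pattern is good and has $D\ge(1-20/K)|T|$. Each such pattern has probability at most $2^{-(2-20/K)|T|}$, and the bound follows.
\end{proof}

\section{Disjoint faces and the lower bound}\label{lower}

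We keep $K$ fixed. In this section, ``bounded'' and ``large'' refer to constants that depend only on $K$.

\subsection{Placing the blocks}

\begin{lemma}\label{placing}
If $n$ is large, then $G$ contains a copy $T$ of a block of bounded size $|T|\ge\max(\ell_0,K)$, and translates $T_i=t_i+T$ for $1\le i\le p$, such that:
\begin{enumerate}
\item $f$ is not a sum of at most four elements of $T-T$;
\item the $2p$ sets $T_i$ and $f-T_i$ are pairwise disjoint, and no two elements taken from different ones differ by one of the $s_j$;
\item $2p|T|\ge(1-2/K)n$.
\end{enumerate}
\end{lemma}

Here a copy of a block means its image under a homomorphism to $G$ that is injective on $T-T$.

\begin{proof}
Put $\ell=\max(\ell_0,K3^K)$.

\textit{Case 1: $m$ is large.} We use the block of type (I) with $\ell$ points. In a cyclic subgroup of order $m$, the equation $ke=f$ with $k\neq0$ has at most $|k|$ solutions $e$. The number of generators of such a subgroup tends to infinity with $m$. So there is an element $e$ of order $m$ with $ke\ne f$ for all $|k|\le4\ell$. We map $\Z$ to $G$ by $k\mapsto ke$. This gives a copy of the block satisfying (1).

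Joining $x$ to $x+e$ makes $G$ a disjoint union of cycles of length $m$. The involution $x\mapsto f-x$ permutes these cycles, and it acts as a reflection on each cycle that it preserves. From each pair of interchanged cycles, choose one and cut it open to a path with $m$ vertices. In each preserved cycle, choose a path with at least $m/2-1$ vertices that is disjoint from its reflection.

Along each chosen path, place as many translates of $T$ as possible, leaving at least $3^K$ unused vertices between consecutive translates and at both ends. Then (2) holds. As $m\to\infty$, the proportion $2p|T|/n$ tends uniformly to $\ell/(\ell+3^K)>1-1/K$, which gives (3).

\textit{Case 2: $m$ is bounded.} Then $r$ is large. Fix a coordinate in which $f$ is nonzero, and let $T\cong(\Z/m)^\ell$ be the subgroup spanned by $\ell$ of the other coordinates. This is a block of type (II), and (1) holds.

The involution $x\mapsto f-x$ permutes the cosets of $T$. Let the $T_i$ consist of one coset from each interchanged pair, so that (2) holds. The preserved cosets consist of the $x$ with $2x\in f+T$. If $m=2$ there are no such $x$. If $m\ge3$ there are at most $2^r|T|=o(n)$ of them. This gives (3).
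\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
By Proposition \ref{six}, only the lower bound remains. Take $T$ and the $T_i$ from Lemma \ref{placing}. Apply Proposition \ref{pin} to $S=(T-T)\smallsetminus\{0\}$, with the weights \eqref{linkweight}, with $M=100\cdot3^K$, and with $\eta=b_K/(4|T|)$. For large $n$ we obtain a valid family $\cR$ of bounded size.

Let $E$ be the set of $g\in G$ such that $f-g$ is a sum of at most three members of $\cR$, the empty sum included. Discard those $i$ for which $T_i$ or $f-T_i$ meets $E$, and let $I$ be the set of remaining indices. Since $E$ has bounded size, for large $n$ we have
\begin{equation}\label{cover}
2|I||T|\ge(1-3/K)n.
\end{equation}

For each $i\in I$ choose a good pattern on $T$, with function $\varphi_i$. We form a family $\cW$ by adding to $\cR$ one new member for each $i\in I$ and each $x\in T$:
\begin{itemize}
\item if $x$ is low in the $i$th pattern, the member $t_i+x$, with weight $\varphi_i(x)$;
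\item if $x$ is high in the $i$th pattern, the member $f-t_i-x$, with weight $1-\varphi_i(x)$.
\end{itemize}
All new members have weight at least $0.39$.

\begin{lemma}\label{valid}
The family $\cW$ is valid.
\end{lemma}

\begin{proof}
Suppose that some relation has weight less than $1$. It contains at most two new members. It contains at least one, because $\cR$ is valid. It cannot contain exactly one, because it has at most four terms and no new member lies in $E$.

So it contains exactly two new members $g,g'$. Its other terms have total weight less than $0.22$. Hence either $g+g'=f$, or $g+g'+s_j=f$ for some $j$. By Lemma \ref{placing}(2), $g$ and $f-g'$ lie in the same one of the sets $T_i$, $f-T_i$. After interchanging $g$ and $g'$ if necessary, we have $g=t_i+x$ and $g'=f-t_i-x'$, where $x$ is low and $x'$ is high.

In particular $x\ne x'$, so $g+g'\ne f$. Therefore $x'-x=s_j$, and the relation has weight $\varphi_i(x)+1-\varphi_i(x')+w(s_j)$. This is at least $1$ by Lemma \ref{properties}(2), a contradiction.
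\end{proof}

\begin{lemma}\label{disjoint}
Different choices of patterns give disjoint faces $F(\cW)$.
\end{lemma}

\begin{proof}
Let $\pi\in F(\cW)$, and let $(x,x')$ be an edge of the graph of Lemma \ref{properties}(3) for the $i$th pattern. The members $t_i+x$, $f-t_i-x'$ and $x'-x$ form a relation of weight $1$. Hence
\[
\pi(t_i+x')-\pi(t_i+x)=\pi(x'-x).
\]
Since $F(\cW)\subset F(\cR)$, the right side is within $\eta$ of $w(x'-x)=\varphi_i(x')-\varphi_i(x)$. The graph is connected, so the maximum and minimum of $\pi(t_i+x)-\varphi_i(x)$ over $x\in T$ differ by at most $|T|\eta=b_K/4$.

If $\pi$ also lies in the face given by patterns with functions $\varphi_i'$, then the maximum and minimum of $\varphi_i-\varphi_i'$ differ by at most $b_K/2$. By Lemma \ref{properties}(4), the patterns agree for every $i$.
\end{proof}

By Lemmas \ref{face}, \ref{valid} and \ref{disjoint}, the number of vertices of $\Pi$ is at least the number of choices of patterns. Proposition \ref{count}, the inequality $|T|\ge K$, and \eqref{cover} now give
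\[
\log_2N(G,f)\ge|I|\Big(\big(2-\tfrac{20}K\big)|T|-1\Big)\ge\big(1-\tfrac{21}{2K}\big)\big(1-\tfrac3K\big)\,n
\]
for all large $n$. Since $K$ can be taken arbitrarily large, Theorem \ref{thmA} follows. \qed

\subsection{Facets with few slopes}
If $G=\Z/n$, the \emph{slopes} of $\pi$ are the differences $\pi(x+1)-\pi(x)$.

\begin{corollary}\label{slopes}
Among the vertices of $\Pi(\Z/n,f)$, the proportion having at most three distinct slopes is at most $\big(\sqrt3/2+o(1)\big)^n$.
\end{corollary}

\begin{proof}
The slopes at $x$ and at $f-1-x$ are equal. So there are at most $3^{n/2+1}$ possibilities for the partition of $\Z/n$ into at most three sets of constant slope. For each such partition, the functions in $\Pi$ with constant slope on each part form a polytope of dimension at most $3$. It is defined by at most $n^2$ inequalities, so it has at most $n^6$ vertices. A vertex of $\Pi$ lying in this polytope is one of them. Now compare $3^{n/2+1}n^6$ with Theorem \ref{thmA}.
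\end{proof}

\section{The upper bound when $r$ is large}\label{upper}

\subsection{Tricolored sum-free sets}
The next two statements come from \cite{BCC}, where configurations like those in Corollary \ref{border} are called border tricolored sum-free sets. We recall the proofs, in order to have a constant independent of $m$ and to allow real weights.

\begin{proposition}[\cite{BCC}]\label{sumfree}
Let $G=(\Z/m)^r$ and $g\in G$. Suppose that $(a_i,b_i,c_i)_{i\in I}$ are triples in $G$ such that $a_i+b_j+c_k=g$ if and only if $i=j=k$. Then $|I|\le3m^re^{-r/18}$.
\end{proposition}

\begin{proof}
Write $G=(\Z/q)^r\oplus G'$, where $q>1$ is a power of a prime $p$. After translating the $c_i$, we may assume that $g=((q-1,\dots,q-1),0)$.

By Lucas' theorem, for an integer $x\ge0$ the number $\binom x{q-1}$ is $1$ modulo $p$ if $x\equiv q-1\pmod q$, and is $0$ modulo $p$ otherwise. Represent elements of $G$ by pairs $(a,a')$ with $a\in\{0,\dots,q-1\}^r$ and $a'\in G'$. By Vandermonde's identity, the indicator function of the equation $(a,a')+(b,b')+(c,c')=g$ is congruent modulo $p$ to
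\[
\sum_{\alpha+\beta+\gamma=(q-1,\dots,q-1)}\binom a\alpha\binom b\beta\binom c\gamma\,\mathbf 1[a'+b'+c'=0],
\]
in multi-index notation.

In each term, one of $\alpha,\beta,\gamma$ has coordinate sum at most $(q-1)r/3$. By Hoeffding's inequality, there are at most $q^re^{-r/18}$ such multi-indices in $\{0,\dots,q-1\}^r$. Collect the terms according to this multi-index and the $G'$-component of the corresponding argument. This shows that the indicator function has slice rank at most $3|G'|q^re^{-r/18}$ over $\mathbb F_p$. Its restriction to the given triples is a diagonal tensor, whose slice rank is $|I|$ by Tao's lemma (see \cite[\S4]{BCC}).
\end{proof}

\begin{corollary}[\cite{BCC}]\label{border}
Let $\pi\in\Pi(G,f)$. Suppose that $(a_i,b_i,c_i)_{i\in I}$ are triples such that $(a_i,b_j,c_k)$ is tight for $\pi$ if and only if $i=j=k$. Then $|I|\le ne^{-r/18}$.
\end{corollary}

\begin{proof}
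We may assume $I\neq\emptyset$. Let $u$ be a multiple of $|I|$, and consider the words of length $u$ in the alphabet $I$ in which all letters occur equally often. There are at least $|I|^u/(u+1)^{|I|}$ of them, and each gives a triple in $G^u$.

Suppose that the first entry for one word, the second entry for another, and the third entry for a third add up to $(f,\dots,f)$. In each of the $u$ positions, the three values of $\pi$ add up to at least $1$. Their total over all positions is exactly $u$, since all letters occur equally often. So every position is tight, and the three words coincide.

Proposition \ref{sumfree}, applied to $G^u$, gives $|I|^u\le3(u+1)^{|I|}n^ue^{-ru/18}$. Take $u$th roots and let $u\to\infty$.
\end{proof}

\subsection{A small set controls the tight triples}
Put $\delta=e^{-r/45}$.

\begin{proposition}\label{smallset}
For every $\pi\in\Pi(G,f)$ there is a set $Z\subset G$ with $|Z|\le11\delta n$ having the following property. If $a$ is an entry of a tight triple disjoint from $Z$, then there is a tight triple $(a,b,c)$ with $b,c\in Z$.
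\end{proposition}

\begin{proof}
Put $\Delta=\delta^{-3}$. Call $a\in G$ \emph{rare} if it is the first entry of at most $\Delta$ tight triples, and \emph{common} otherwise. Note that tightness is preserved by permuting the entries of a triple.

\textit{Step 1: rare elements.} Choose a maximal collection of pairwise disjoint tight triples $(a_i,b_i,c_i)$, $1\le i\le\mu$, in which each $a_i$ is rare. Let $Z_0$ be the set of their entries. By maximality, $Z_0$ meets every tight triple that has a rare entry.

Call $(i,j,k)$ a \emph{conflict} if $(a_i,b_j,c_k)$ is tight and $i,j,k$ are not all equal. There are at most $\Delta\mu$ conflicts. In a conflict the three indices are distinct, because two entries of a tight triple determine the third.

Keep each index independently with probability $1/(2\sqrt\Delta)$, and then remove one index from every conflict whose three indices were kept. The expected number of indices left is at least
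\[
\frac{\mu}{2\sqrt\Delta}-\frac{\Delta\mu}{8\Delta^{3/2}}=\frac{3\mu}{8\sqrt\Delta}.
\]
Corollary \ref{border} applies to the triples that are left. Hence
\[
|Z_0|\le3\mu\le8\sqrt\Delta\,e^{-r/18}n=8\delta n.
\]

\textit{Step 2: common elements.} Form a random set $Z_1$ by including each element of $G$ independently with probability $\delta$. Let $Z_2$ be the set of common elements $a$ for which there is no tight triple $(a,b,c)$ with $b,c\in Z_1$.

For a common element $a$, there are more than $\Delta/2$ distinct sets $\{b,c\}$ with $(a,b,c)$ tight, and they are pairwise disjoint. So $a\in Z_2$ with probability at most
\[
(1-\delta^2)^{\Delta/2}\le e^{-1/(2\delta)}\le2\delta.
\]
Some choice of $Z_1$ therefore has $|Z_1|+|Z_2|\le3\delta n$.

Put $Z=Z_0\cup Z_1\cup Z_2$. An entry of a tight triple disjoint from $Z$ is common and does not lie in $Z_2$. This is the required property.
\end{proof}

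\subsection{Proof of Theorem \ref{thmB}}
By Proposition \ref{six}, any bounded range of $r$ can be absorbed into the constant $C$. So we may assume $11\delta\le1$. Put $s=\min(d,\lfloor11\delta n\rfloor)$.

Let $\pi$ be a vertex of $\Pi$, and let $Z$ be given by Proposition \ref{smallset}. Choose a set $J$ of exactly $s$ coordinates of $\R^d$ such that $\nu(z)\in\R^J$ for all $z\in Z$. Let $V$ be the span of the normals of the tight triples that meet $Z$.

If $a$ is an entry of a tight triple disjoint from $Z$, then $\nu(a)\in V+\R^J$ by Proposition \ref{smallset}. So $V+\R^J$ contains the normals of all tight triples. It therefore equals $\R^d$, and $\dim V\ge d-s$.

We can thus choose independent normals $v_1,\dots,v_d$ of tight triples such that the first $d-s$ come from triples meeting $Z$. The simplex with vertices
\[
0,\quad v_1,\ \dots,\ v_{d-s},\quad\tfrac23v_{d-s+1},\ \dots,\ \tfrac23v_d
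\]
lies in the normal cone at $\pi$ and has volume at least $(2/3)^s/d!$. It is contained in the product of $\ell^1$-balls
\[
B_J=\Big\{y\in\R^d:\ \sum_{i\notin J}|y_i|\le2,\ \ \sum_{i\in J}|y_i|\le3\Big\},
\qquad
\operatorname{vol}B_J=\frac{4^{d-s}\,6^s}{(d-s)!\,s!}.
\]
Hence at most $\binom ds4^{d-s}9^s$ vertices give the same set $J$. Summing over $J$, we obtain
\[
N(G,f)\le\binom ds^2\Big(\frac94\Big)^s4^d.
\]
Now $4^d\le2^n$ and $\binom ds\le\big(e/(11\delta)\big)^{11\delta n}$. Since $\log(1/\delta)=r/45$, this gives $\log_2N(G,f)\le(1+Cr\delta)n$ for an absolute constant $C$. The last assertion of Theorem \ref{thmB} follows from this bound and Theorem \ref{thmA}, because $n\ge2^r$. \qed

\begin{remark}\label{cyclicremark}
The proof of Corollary \ref{border} applies to any three real weight functions whose sum is minimal exactly on the given triples. In that generality there is no bound $|I|=o(n)$ for cyclic groups. For $0<i<n/2$, give the entries of the triple $(i,i,f-2i)$ in $\Z/n$ the weights $i^2$, $i^2$, $-2i^2$. A mixed triple $(i,j,f-2k)$ has sum $f$ only if $i+j=2k$, and its total weight is then $(i-j)^2/2$. This is the obstruction to extending the argument to $r=1$. We do not know whether the growth rate of $N(\Z/n,f)$ is larger than $2$.
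\end{remark}

\end{document}
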